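\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mon}{Mon}

\title[Calabi--Yau moduli spaces]{Calabi--Yau moduli spaces that are not simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

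\begin{document}

\begin{abstract}
In every dimension $n\ge3$ we construct a simply connected Calabi--Yau manifold whose moduli space has infinite first homology, even after smooth compactification. This gives a negative answer to a question of Ooguri and Vafa. Our threefold is fibred by K3 surfaces whose periods lie over the symmetric square of a Shimura curve of genus one. Root walls exclude the stabilizers that would kill the loops of this curve, and the same loops survive in the moduli space of Ricci-flat metrics. For $n\ge4$ the moduli space dominates the modular curve $X_1(6n-13)$, by a map that is invariant under birational equivalence.
\end{abstract}

\maketitle

\section{Introduction}

We study loops in the coarse moduli spaces of Calabi--Yau manifolds. In the familiar examples, every loop is a product of loops that contract at a manifold with extra symmetry or at a point at infinity. We show that this fails in every dimension at least three.

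A \emph{Calabi--Yau $n$-fold} will be a simply connected complex projective manifold $X$ of dimension $n\ge3$ with trivial canonical bundle and $H^i(X,\cO_X)=0$ for $0<i<n$. Let $\cM(X)$ be the set of isomorphism classes of Calabi--Yau manifolds that can be joined to $X$ by a chain of smooth families of such manifolds. We give it the quotient topology from the Kuranishi spaces. A map on $\cM(X)$ is \emph{holomorphic} if it is so on every Kuranishi space. For an ample class $L$, let $\cM(X,L)$ be the component containing $(X,L)$ of the coarse moduli space of polarized manifolds \cite{Viehweg}. A \emph{smooth compactification} of $\cM(X,L)$ means any smooth projective variety birational to it.

Ooguri and Vafa conjectured that the moduli spaces of quantum gravity contain no nontrivial loop of minimal length \cite[Conjecture~4]{OV}. Their reason was that duality groups appear to be generated by elements with fixed points. As a test they asked: ``Are Calabi-Yau moduli spaces simply connected?'' \cite[Section~3.1, Example~v]{OV}. They noted that loops around points at infinity have to be discounted. Later formulations accordingly assert that the compactified moduli space is simply connected \cite[Section~2.7]{BCV}, or at least that it has no nontrivial one-cycles \cite[Section~2.2]{Delgado}.

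\begin{theorem}[Main theorem]\label{thm:main}
There are a Calabi--Yau threefold $X$ with $h^{1,1}=19$ and $h^{2,1}=3$, an elliptic curve $E$, and a nonconstant holomorphic map $\varphi\colon\cM(X)\to E$. They have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $\pi_1(\cM(X))$ surjects onto $\Z^2$.
\item For every $X'\in\cM(X)$ and every ample class $L$ on $X'$, the fundamental group of every smooth compactification of $\cM(X',L)$ surjects onto $\Z^2$.
\item Let $\cM_0$ be the component, containing the Ricci-flat K\"ahler metrics of $X$, of the space of Ricci-flat metrics on the underlying six-manifold modulo diffeomorphisms. Then $\pi_1(\cM_0)$ surjects onto $\Z$.
\end{enumerate}
\end{theorem}

In higher dimensions the target curve can have large genus, and the map is a birational invariant.

\begin{theorem}[Higher dimensions]\label{thm:higher}
Let $n\ge4$ and $N=6n-13$. There is an elliptically fibred Calabi--Yau $n$-fold $X$ such that, for every ample class $L$, there is a dominant morphism
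$$\cM(X,L)\longrightarrow X_1(N).$$
On a dense open subset, it takes equal values on birationally equivalent manifolds. The fundamental group of every smooth compactification of $\cM(X,L)$ surjects onto a finite-index subgroup of $\pi_1(X_1(N))$.
\end{theorem}

The curve $X_1(11)$ has genus one, and the genus of $X_1(6n-13)$ is positive for all $n\ge4$ and tends to infinity. So the answer to the question is negative in every dimension $n\ge3$, also in its homological form. In particular, these moduli spaces are not unirational.

Our results concern geometric moduli spaces. The physical conjecture concerns the full space of vacua, which includes flopped phases, $B$-fields and quantum corrections, and we make no claim about that space. The threefold in Theorem~\ref{thm:main} is a carefully chosen minimal model. We do not know whether a threefold exists with the birational invariance of Theorem~\ref{thm:higher}.

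Earlier work points in the opposite direction. Delgado et al.\ report that the homological statement appears to hold in all examples from string theory \cite[Section~2.2]{Delgado}. Dierigl and Heckman use the conjecture to argue that only modular curves of genus zero occur in eight-dimensional F-theory \cite{DH}. Among moduli spaces of Ricci-flat metrics, Tuschmann and Wiemeler proved simple connectivity for tori \cite{TW}, and Wei recently proved it for the Enriques manifold \cite{Wei}. We know of no earlier Calabi--Yau manifold, in the sense above, for which a smooth compactification of the moduli space was shown not to be simply connected.

Our topological language comes from \cite{Wei}. There the coarse fundamental group is written, by Armstrong's theorem \cite{Armstrong}, as a quotient
$$\mathcal B/\mathcal N_{\mathrm{stab}}$$
of an action braid group by stabilizer relations. A lattice symmetry supplies such a relation when it fixes a period lying on no root wall, by the realization criterion of Farb and Looijenga \cite{FL}. For the Enriques manifold enough symmetries pass this test to kill the whole group. Root walls also appear for our threefold, where they exclude symmetries.

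Let $Y$ be the Shimura curve of discriminant $14$. It has genus one, and a two-dimensional moduli space of K3 surfaces of Picard rank $18$ maps to
$$\Sym^2Y\longrightarrow E:=\Pic^2(Y).$$
The fibres consist of rational curves, and double covers of these curves carry Calabi--Yau threefolds. The Atkin--Lehner involution $w_2$ acts on $E$ with quotient $\PP^1$, so its stabilizer relations would kill $\pi_1(E)$. We choose the K\"ahler cone inside a chamber of root walls that is preserved by no lattice symmetry inducing $w_2$.

Building threefolds from curves in moduli spaces of lattice-polarized K3 surfaces is due to Doran, Harder, Novoseltsev and Thompson in Picard rank $19$ \cite{DHNT}. The dependence of the family on a chamber is the theory of small cones of Alexeev and Engel \cite{AE}. The manifolds in Theorem~\ref{thm:higher} are fibred over Halphen surfaces and were suggested by Schoen's fibre products \cite{Schoen}.

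Section~\ref{sec:braid} contains the topology. Sections~\ref{sec:periods} and~\ref{sec:chamber} construct the period surface and the chamber, and Section~\ref{sec:threefolds} constructs the threefolds and controls their monodromy. Section~\ref{sec:halphen} treats higher dimensions. Section~\ref{sec:proofs} proves the two theorems.

\section{Action braid groups and maps to curves}\label{sec:braid}

By the Bogomolov--Tian--Todorov theorem, the Kuranishi space of a Calabi--Yau manifold is smooth. Every class in $H^2(X,\Z)$ comes from a line bundle, on $X$ and on its deformations. Hence $\cM(X,L)$ is a normal irreducible quasi-projective variety. It has the form $\Gamma\backslash Z$, where $Z$ is a connected complex manifold, for instance a component of the polarized Teichm\"uller space, and $\Gamma$ acts effectively and properly discontinuously.

We use the notation of \cite[Section~3.2]{Wei}. The action braid group $\mathcal B$ consists of the pairs $[\alpha,\gamma]$, where $\gamma\in\Gamma$ and $\alpha$ is a homotopy class of paths from a base point $z_0$ to $\gamma z_0$. If $\gamma$ fixes the endpoint of a path $\beta$ starting at $z_0$, then $[\beta*(\gamma\beta)^{-1},\gamma]$ is a \emph{stabilizer class}. These classes generate a normal subgroup $\mathcal N_{\mathrm{stab}}$, and Armstrong's theorem gives
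$$\pi_1(\Gamma\backslash Z)\cong\mathcal B/\mathcal N_{\mathrm{stab}}.$$
A \emph{loop at infinity} is an element of $\mathcal B$ that projects to the boundary of a punctured holomorphic disc, where the disc extends to a projective compactification.

\begin{proposition}[Loops that survive the relations]\label{prop:survive}
Let $\varphi$ be a dominant rational map from $\cM(X,L)$ to a smooth projective curve $C$ of positive genus. Then $\varphi$ is a morphism on $\cM(X,L)$ and on each smooth compactification. It induces a homomorphism $\mathcal B\to\pi_1(C)$ with image of finite index, which kills all stabilizer classes and all loops at infinity. The fundamental group of each smooth compactification also maps onto a finite-index subgroup of $\pi_1(C)$.
\end{proposition}

\begin{proof}
A meromorphic map from a complex manifold to a curve of positive genus is holomorphic. We apply this to a smooth compactification and to $Z$. On $Z$ the map is $\Gamma$-invariant, so it descends to $\cM(X,L)$, and $[\alpha,\gamma]\mapsto[\varphi\circ\alpha]$ is a homomorphism. A stabilizer class maps to $(\varphi\beta)*(\varphi\beta)^{-1}$, which is trivial. A loop at infinity maps to a trivial loop because $\varphi$ extends over the puncture.

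The moduli space and its compactifications contain curves dominating $C$. Such a curve contains a finite covering of a Zariski open subset of $C$, so the image of its fundamental group has finite index. Since $\mathcal B$ surjects onto $\pi_1(\cM(X,L))$, the remaining assertions follow.
\end{proof}

Thus, for the manifolds in both theorems, $\mathcal B$ is not generated by stabilizer classes and loops at infinity, even after abelianization.

\section{A quaternion lattice and its periods}\label{sec:periods}

\subsection{The Shimura curve}

Let $\oo$ be a maximal order in the indefinite quaternion algebra over $\Q$ of discriminant $14$. Let $\oo^1$ be its group of units of reduced norm one, and put $Y:=\oo^1\backslash\mathbb H$. We write $[\tau]\in Y$ for the image of $\tau\in\mathbb H$. The following facts are standard; see \cite{Voight}.

\begin{enumerate}[label=(Q\arabic*)]
\item The curve $Y$ is compact of genus one. It has exactly two elliptic points $y_1,y_2$, both of order two.
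\item The groups $\oo^1$ and the order $\oo$ have the same normalizer in the algebra. Its elements of positive norm induce on $Y$ the group $\{w_1=1,w_2,w_7,w_{14}\}$, where $w_m$ comes from the elements with norm in $m\Q^{\times2}$. The involution $w_7$ has no fixed point, since $\Q(\sqrt{-7})$ does not embed in the algebra. Hence $w_7$ is a translation.
\item Every nonzero integer is the reduced norm of an element of $\oo$. The different is $\Pi\oo=\oo\Pi$ with $\nrd\Pi=14$, and $\oo/\Pi\oo\cong\F_4\times\F_{49}$. Reduction maps $\oo^1$ onto the norm-one group $\mu_3\times\mu_8$. We denote this homomorphism by $\chi$.
\end{enumerate}

\subsection{The lattices}

For an even lattice $K$, write $A_K:=K^\vee/K$. A \emph{root} of an indefinite lattice is a vector of square $-2$.

Let $T$ be $\oo$ with the form $(x,x)=-2\nrd x$. It has signature $(2,2)$, and its roots are the elements of $\oo^1$. We have $T^\vee=\Pi^{-1}\oo$. The map $\Pi^{-1}y\mapsto y$ identifies $A_T$ with $\F_4\times\F_{49}$, and the discriminant form becomes $-\nrd(y)/7\bmod2\Z$.

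Let $K_7$ be the positive definite lattice whose dual has a basis $a,b$ with
$$|pa+qb|^2=\tfrac27(p^2+pq+2q^2).$$
It is even of determinant seven, with Gram matrix $\left(\begin{smallmatrix}4&-1\\-1&2\end{smallmatrix}\right)$ in the dual basis. With $U$ the hyperbolic plane, put
$$L_0:=E_8\oplus D_4\oplus K_7\oplus K_7,\qquad M:=U\oplus L_0(-1).$$
In both $A_M$ and $A_T$, the $2$-part is $(\Z/2)^2$ with value $1$ on each nonzero element, and the $7$-part is an anisotropic plane over $\F_7$. The two discriminant forms are therefore opposite. Gluing along an anti-isometry \cite{Nikulin} makes $M$ and $T$ orthogonal complements in the K3 lattice $\Lambda$.

\subsection{The period domain}

Identify $\oo\otimes\R$ with the real $2\times2$ matrices. The period domain of $T$ has two components, $\cD$ and $\overline{\cD}$, and we identify $\cD$ with $\mathbb H\times\mathbb H$ by
$$\omega(\tau_1,\tau_2)=\begin{pmatrix}\tau_1&-\tau_1\tau_2\\1&-\tau_2\end{pmatrix}.$$
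For $\nrd\xi>0$, this period is orthogonal to $\xi$ exactly when $\tau_1=\xi\tau_2$. The reflection $s(x)=-\bar x$ in the root $1$ exchanges $\tau_1$ and $\tau_2$. Define
$$\Phi\colon\cD\longrightarrow E:=\Pic^2(Y),\qquad(\tau_1,\tau_2)\longmapsto[\tau_1]+[\tau_2].$$
Call an isometry of $T$ \emph{even} if it induces an even permutation of the three elements of order two in $A_T$. Let $G$ be the group of isometries that preserve $\cD$ and act trivially on $A_T$. It acts on $\Lambda$, trivially on $M$.

\begin{lemma}[Isometries of $T$]\label{lem:isometries}
The group $G$ is generated by $s$ and the maps $x\mapsto\gamma_1x\gamma_2^{-1}$ with $\gamma_i\in\oo^1$ and $\chi(\gamma_1\gamma_2)=1$. The map $\Phi$ extends to a holomorphic map on $\cD\sqcup\overline{\cD}$ that is invariant under all even isometries. The odd isometries act on $E$ through $w_2$.
\end{lemma}

\begin{proof}
Up to composition with $s$, an isometry of $T$ has the form $x\mapsto\alpha x\beta^{-1}$, where $\alpha,\beta$ normalize $\oo$ and $\alpha\beta^{-1}\in\oo^1$. It preserves $\cD$ when $\nrd\alpha>0$, and it then acts on both factors of $Y\times Y$ by the same $w_m$. Its action on the factor $\F_{p^2}$ of $A_T$ is linear if $p\nmid m$ and conjugate-linear if $p\mid m$. For $\alpha,\beta\in\oo^1$ it is multiplication by $\chi(\alpha\beta)^{-1}$. The reflection $s$ acts trivially on $A_T$. This describes $G$.

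It also shows that the isometry is even exactly when $m\in\{1,7\}$. The involution $w_7$ is translation by a point of order two, so it acts trivially on $\Pic^2(Y)$. Finally, conjugation by a unit $\epsilon$ of norm $-1$ is even and exchanges the two components. We use it to extend $\Phi$.
\end{proof}

\subsection{Rational curves in the period surface}

Put $\cF:=G\backslash\cD$, a normal projective surface. Let $\cF\to E'\to E$ be the Stein factorization of $\Phi$. Let $E'_\circ\subset E'$ be the complement of the preimages of the three classes $2y_1$, $y_1+y_2$, $2y_2$, and let $\cF_\circ\subset\cF$ lie over $E'_\circ$. The \emph{root divisor} of $\cF$ is the image of the curves $\delta^\perp$ for roots $\delta\in T$.

\begin{proposition}[The ruling]\label{prop:ruling}
The map $\cF_\circ\to E'_\circ$ is a $\PP^1$-bundle, and each fibre $R$ meets the root divisor transversally in eight points. Over $\cF_\circ$, a period orthogonal to a root $\delta$ is orthogonal to no root other than $\pm\delta$, and its stabilizer in $G$ is generated by the reflection $s_\delta$. All other stabilizers are trivial. The tautological line bundle descends to a line bundle $\lambda$ on $\cF_\circ$, and $\deg\lambda|_R=1$.
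\end{proposition}

\begin{proof}
Over $\cF_\circ$, at most one of $[\tau_1],[\tau_2]$ is elliptic. If the two points differ, an isometry in $G$ fixing the period is left or right multiplication by some $\gamma\in\oo^1$ with $\gamma^4=1$. The character $\chi$ is injective on the group generated by $\gamma$, because $\chi(-1)\neq1$. So the stabilizer is trivial. If the points agree, they are not elliptic, and $\tau_1=\delta\tau_2$ for exactly one pair $\pm\delta\in\oo^1$. The stabilizer is then $G\cap\{\pm1,\pm s_\delta\}=\{1,s_\delta\}$.

By Lemma~\ref{lem:isometries}, the map $\cF\to\Sym^2Y$ is an abelian cover with group $(\mu_3\times\mu_8)/\langle\chi(-1)\rangle$. It is unbranched along the diagonal, since $s_\delta\in G$. It is branched along the two curves $y_i+Y$, with inertia of order two.

Let $\theta\in E$ be different from the three excluded classes. The line $|\theta|\subset\Sym^2Y$ meets each curve $y_i+Y$ transversally in one point, and the diagonal transversally in four points. These six points are distinct. Each component $R$ of the preimage of $|\theta|$ is therefore a double cover of $\PP^1$ with two branch points. This proves the first assertion.

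The reflection $s_\delta$ fixes each vector of $\delta^\perp$, so the tautological bundle descends. Choose a modular form $g$ of weight $2k$ for $\oo^1$ that does not vanish at $y_1,y_2$. By (Q1) it has $k$ zeros on $Y$. The section $g(\tau_1)g(\tau_2)$ of $\lambda^{2k}$ then has $2k$ zeros on $R$.
\end{proof}

\section{Root walls and excluded stabilizers}\label{sec:chamber}

\subsection{The walls}

Let $\cW$ consist of the roots of $M$ together with the vectors $v\in M^\vee$ satisfying
$$v^2=-2+m/7,\qquad m\in\{2,3,5,6,8,12\}.$$
This set is invariant under $\operatorname{O}(M)$. The hyperplanes $v^\perp$ divide the positive cone of $M_\R$ into open \emph{chambers}.

\begin{lemma}[Every wall occurs on every fibre]\label{lem:walls}
Let $v\in\cW$ and let $R$ be a fibre of $\cF_\circ\to E'_\circ$. There is a root $\delta\in\Lambda$ with $M$-component $v$ that is orthogonal to some period lying over $R$.
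\end{lemma}

\begin{proof}
For a root of $M$, take $\delta=v$. Otherwise the class of $v$ is glued to a class $\Pi^{-1}y_0\in A_T$ with $\nrd y_0\equiv m\bmod14$. Choose $y\in\oo$ of norm $m$. The group $\mu_3\times\mu_8$ is transitive on the elements of $\F_4\times\F_{49}$ of a given norm. By (Q3) we may therefore assume $y\equiv y_0$ modulo $\Pi$. Put $\xi:=\Pi^{-1}y$. Then $v+\xi$ is a root of $\Lambda$.

The curve $\xi^\perp=\{\tau_1=\xi\tau_2\}$ has compact image in $\cF$, because $\xi$ commensurates $\oo^1$. Suppose that $\Phi$ is constant on it. Then $[\xi\tau]=\iota[\tau]$ for an involution $\iota$ of $Y$ with fixed points. So $\xi$ normalizes $\oo^1$, and (Q2) gives
$$\nrd\xi=m/14\in2\Q^{\times2}\cup14\Q^{\times2}.$$
This means that $m$ is a square or seven times a square, which is false. The image of $\xi^\perp$ thus maps onto $E'$ and meets $R$. Since $G$ fixes $M$ pointwise, the lemma follows.
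\end{proof}

\subsection{An asymmetric chamber}

\begin{proposition}[Exclusion of odd symmetries]\label{prop:chamber}
There is a chamber $\sigma$ such that every isometry of $M$ preserving $\sigma$ fixes all three elements of order two in $A_M$.
\end{proposition}

\begin{proof}
Let $e,f$ be an isotropic basis of $U$ with $(e,f)=1$. Write $\langle\ ,\ \rangle$ and $|\cdot|$ for the positive definite form on $L_0$. The rays of one component of the positive cone are spanned by the vectors
$$h(x,y):=f+x+\tfrac12(|x|^2+y)e,\qquad x\in L_0\otimes\R,\quad y>0,$$
and $h(x,y)^2=y$. Call $w\in L_0^\vee$ \emph{active} if $w\in\cW$. In that case $w+ke\in\cW$ for all $k\in\Z$, and $(h(x,y),w+ke)=k-\langle w,x\rangle$. So $\langle w,x\rangle$ takes no integer value on a chamber.

For $z\in(K_7\oplus K_7)^\vee$, put $\nu(z):=\frac72|z|^2$. Let $a_i,b_i$ be the basis of the dual of the $i$th copy of $K_7$. The following vectors are active:
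\begin{itemize}
\item the norm-two vectors of $L_0$, which include $2b_1-a_1$;
\item the vectors $z$ with $\nu(z)\in\{1,3,4,6\}$, for which $m=12,8,6,2$;
\item the vectors $z+d$ with $\nu(z)\in\{1,2\}$ and $d\in D_4^\vee$, $|d|^2=1$, for which $m=5,3$.
\end{itemize}
In the usual coordinates, the vectors $d$ are the $\pm e_i$ and the $\frac12(\pm1,\pm1,\pm1,\pm1)$. Write $x=(x_E,x_D,x_K)$, and put $\alpha_i:=\langle a_i,x\rangle$ and $\beta_i:=\langle b_i,x\rangle$. Then
$$|x_K|^2=\sum_{i=1}^2(4\alpha_i^2-2\alpha_i\beta_i+2\beta_i^2).$$
For a small $\eta>0$, let $x_0$ be a generic small perturbation of the point
$$x_E=0,\qquad x_D=\eta(19,4,3,2),\qquad(\alpha_1,\beta_1,\alpha_2,\beta_2)=\eta(13,50,2,20).$$
Let $\sigma$ be the chamber containing $h_0:=h(x_0,40)$.

\smallskip\noindent\emph{Step 1: a bound on $\sigma$.}
The vectors $a_2$, $b_2-2a_2$, $b_2-a_1$, $2a_1-b_2$ and $b_1-2a_1-b_2$ have $\nu=1,4,3,6,6$. Comparing with $x_0$, we see that every $h(x,y)\in\sigma$ satisfies
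$$0<2\alpha_2<\beta_2,\qquad|\langle d,x\rangle|<\beta_2\quad\text{for all }d,$$
\begin{equation}\label{eq:simplex}
\alpha_1<\beta_2<2\alpha_1,\qquad2\alpha_1+\beta_2<\beta_1,\qquad2\beta_1-\alpha_1<1.
\end{equation}
It also satisfies $|\langle r,x\rangle|<1$ for the norm-two vectors $r\in E_8$. Thus $x_E$ lies in the Voronoi cell of $E_8$, and $|x_E|^2\le1$. The largest coordinate of $x_D$ in absolute value is at most $\beta_2$, and the sum of the absolute values is at most $2\beta_2$. So $|x_D|^2\le2\beta_2^2$. The second copy of $K_7$ contributes at most $2\beta_2^2$. Hence
$$|x|^2\le1+\bigl(4\alpha_1^2-2\alpha_1\beta_1+2\beta_1^2+4\beta_2^2\bigr).$$
The expression in brackets is convex in $(\alpha_1,\beta_1,\beta_2)$. The inequalities \eqref{eq:simplex} define a simplex with vertices
$$(0,0,0),\qquad(0,\tfrac12,0),\qquad(\tfrac15,\tfrac35,\tfrac15),\qquad(\tfrac17,\tfrac47,\tfrac27),$$
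at which it takes the values $0,\frac12,\frac45,\frac{44}{49}$. The root $f-e$ gives the further inequality $|x|^2+y>2$. Therefore
\begin{equation}\label{eq:bound}
|x|^2\le2-\tfrac5{49}\qquad\text{and}\qquad y>\tfrac5{49}\qquad\text{on }\sigma.
\end{equation}

\smallskip\noindent\emph{Step 2: a symmetry of $\sigma$ fixes $U$.}
Suppose that $g\sigma=\sigma$, and write $gh_0=c\,h(x,y)$. Then $c^2y=40$, so $c^2<392$ by \eqref{eq:bound}. Also $c=(h_0,g^{-1}e)$. If $g^{-1}e\ne e$, then $g^{-1}e=k\,h(x',0)$ for some $x'$ and some integer $k\ge1$. This gives
$$c=\tfrac k2\bigl(40+|x_0-x'|^2\bigr)\ge20,$$
a contradiction. So $ge=e$, and $g\,h(x,y)=h(\rho x+t,y)$ with $\rho\in\operatorname{O}(L_0)$ and $t\in L_0$. Nonzero vectors of $L_0$ have $|t|^2\ge2$. If $\eta$ is small enough, \eqref{eq:bound} applied to $\rho x_0+t$ forces $t=0$. Thus $g=\operatorname{id}_U\oplus\rho$.

\smallskip\noindent\emph{Step 3: the three classes are distinguished.}
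A definite lattice decomposes uniquely into indecomposable summands, so $\rho$ preserves $D_4$ and $K_7\oplus K_7$. For a nonzero class $\gamma\in D_4^\vee/D_4$, let $r_\gamma(x)$ be the number of vectors $z$ with $\nu(z)\in\{1,2\}$ such that
$$\langle z-d,x\rangle>0\qquad\text{for all }d\in\gamma\text{ with }|d|^2=1.$$
The vectors $z-d$ are active, so $r_\gamma$ is constant on $\sigma$. Consequently
$$r_{\rho\gamma}(x_0)=r_{\rho\gamma}(\rho x_0)=r_\gamma(x_0).$$
Before the perturbation, the maxima of $\langle d,x_0\rangle$ over the three classes are $12\eta$, $14\eta$ and $19\eta$. They are separated by $\langle a_1,x_0\rangle=13\eta$ and $\langle b_2-a_2,x_0\rangle=18\eta$, where $\nu(a_1)=1$ and $\nu(b_2-a_2)=2$. The three numbers $r_\gamma(x_0)$ are therefore distinct, and $\rho$ fixes each class.
\end{proof}

\section{The threefolds and their monodromy}\label{sec:threefolds}

\subsection{Construction}

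Choose $h\in M\cap\sigma$ that is orthogonal to no $v\in M^\vee$ with $-2\le v^2<0$. This is possible because these hyperplanes are locally finite in the positive cone. If a root of $\Lambda$ is orthogonal to $h$ and to a period in $\cD$, then both of its components have nonpositive square. By the choice of $h$, it lies in $T$.

We use the Torelli theorem and the surjectivity of the period map in the following form; see \cite{BW} and \cite{AE}. Each $\omega\in\cD$ is the period of a unique K3 surface with rational double points on which $h$ is ample. The classes of $M$ are Cartier on it, and the exceptional curves span the same lattice as the roots in $T\cap\omega^\perp$. If these roots are just $\pm\delta$, the surface has one node. Its deformations that keep $M$ algebraic are then parametrized by a neighbourhood in $\cD/\langle s_\delta\rangle$. The node deforms as $xy=z^2-t$, where $t$ is a local equation of the branch divisor.

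By Proposition~\ref{prop:ruling}, the surfaces over $\cF_\circ$ have no nontrivial automorphism acting trivially on $M$. The local families therefore glue to a flat family $\mathcal S\to\cF_\circ$ with Hodge bundle $\lambda$.

Let $P$ be the space of pairs $p=(R,\{p_1,p_2\})$, where $R$ is a fibre of $\cF_\circ\to E'_\circ$ and $p_1,p_2\in R$ are distinct points off the root divisor. It is a connected complex manifold of dimension three. Let $\PP^1\to R$ be the double cover branched at $p_1,p_2$, and put
$$X_p:=\mathcal S\times_{\cF_\circ}\PP^1.$$
Write $\pi\colon X_p\to\PP^1$ for the projection, $F$ for the class of a fibre, and $j$ for the covering involution. The $X_p$ form smooth families locally on $P$. We fix one of them and call it $X$.

\begin{proposition}[The threefolds]\label{prop:threefolds}
Each $X_p$ is a Calabi--Yau threefold with $h^{1,1}=19$ and $h^{2,1}=3$. Restriction to a smooth fibre identifies $H^2(X_p,\Z)/\Z F$ with $M$, and $j$ acts trivially on $H^2(X_p,\Z)$. The classifying map from a neighbourhood of $p$ to the Kuranishi space of $X_p$ is open.
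\end{proposition}

\begin{proof}
The curve $R$ is transverse to the root divisor, and the double cover is unbranched there. So $X_p$ is smooth, and $\pi$ has sixteen singular fibres, each with one node. Every class of $M$ is a section of $R^1\pi_*\cO^\times$. It comes from a line bundle on $X_p$, because $H^2(\PP^1,\cO^\times)=0$. The line bundle given by $h$ is relatively ample, so $X_p$ is projective.

The relative canonical bundle is the pullback of $\lambda$, which has degree two on $\PP^1$. Hence $K_{X_p}$ is trivial. The fibres are reduced and simply connected, so $\pi_1(X_p)=1$. Thus $h^{0,1}=0$, and $h^{0,2}=0$ by Serre duality.

For very general $p$, a very general fibre has N\'eron--Severi lattice $M$. The restriction map on $H^2(X_p,\Z)=\Pic X_p$ therefore has image $M$. Its kernel is $\Z F$, since all fibres are irreducible and reduced. These statements are topological, so they hold for all $p$. We get $h^{1,1}=19$. The Euler number is $2\cdot24-16=32$, so $h^{2,1}=3$. The involution $j^*$ is trivial on $\Z F$ and on the quotient $M$, hence trivial.

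A given threefold has only countably many fibrations over $\PP^1$, and a smooth fibre has only countably many markings. These data determine the map $\PP^1\to\cF$, and hence its image $R$ and its branch points. The classifying map thus has countable, and so discrete, fibres. Since it is a holomorphic map between manifolds of dimension three, it is open.
\end{proof}

\subsection{A canonical involution}

For $X'\in\cM(X)$, let $\operatorname{Aut}_0(X')$ be the group of automorphisms acting trivially on $H^2(X',\Z)$ and on $H^1(X',T_{X'})$.

\begin{lemma}\label{lem:involution}
For every $X'\in\cM(X)$, the group $\operatorname{Aut}_0(X')$ has order two. Its generator extends over the Kuranishi family. The fixed locus of the generator consists of two disjoint K3 surfaces with the same cohomology class.
\end{lemma}

\begin{proof}
The involution $j$ extends over a neighbourhood of $p$. By Proposition~\ref{prop:threefolds} it acts trivially on the Kuranishi space, so $j\in\operatorname{Aut}_0(X_p)$.

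Conversely, let $g\in\operatorname{Aut}_0(X_p)$. It preserves $F$, and it permutes the fibres compatibly with their identifications with $M$. Its action on $\PP^1$ therefore commutes with the map to $R\subset\cF$. After composing with $j$ if necessary, $g$ preserves each fibre. On a general fibre it induces an element of $G$ that fixes the period. So $g=1$, by Proposition~\ref{prop:ruling} and the Torelli theorem. Thus $\operatorname{Aut}_0(X_p)=\{1,j\}$. The fixed locus of $j$ consists of the fibres over $p_1$ and $p_2$.

It remains to show that $\operatorname{Aut}_0$ is constant over a small Kuranishi ball $\Delta$. Choose a relatively ample line bundle. The space of polarized automorphisms of the fibres is unramified over $\Delta$, since there are no holomorphic vector fields. It is finite over $\Delta$ by \cite{MM}. An element of $\operatorname{Aut}_0$ of a fibre has finite order and acts trivially on the Kuranishi space of that fibre. So it extends to a local section. The irreducible component containing this section is finite, unramified and dominant over $\Delta$, and is therefore a global section. The fixed loci of this section form a smooth proper family over $\Delta$.
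\end{proof}

Let $F\in H^2(X',\Z)$ denote the class of either fixed surface $S'$. Give $H^2(X',\Z)/\Z F$ the form $(x,y)\mapsto x\cdot y\cdot F$. By parallel transport from $X$, this lattice is isometric to $M$. It embeds primitively in the N\'eron--Severi lattice of $S'$, and its orthogonal complement in $H^2(S',\Z)$ is isometric to $T$.

\subsection{The monodromy group}

Let $\Mon$ be the group of automorphisms of $H^2(X,\Z)$ obtained by composing parallel transports in families with isomorphisms between members of $\cM(X)$. By Lemma~\ref{lem:involution} it fixes $F$, and so it acts on $M$ by isometries.

\begin{proposition}[Monodromy is even]\label{prop:monodromy}
The group $\Mon$ preserves $\sigma$. It therefore fixes the three elements of order two in $A_M$.
\end{proposition}

\begin{proof}
By \cite[Theorem~0.9]{DP}, the K\"ahler cones of the very general fibres of a Kuranishi family are identified by parallel transport. Here we use $h^{2,0}=0$. This defines a \emph{generic K\"ahler cone} in $H^2(X',\R)$ for every $X'$. It is invariant under isomorphisms and parallel transport, and hence under $\Mon$. By the openness in Proposition~\ref{prop:threefolds}, it is the K\"ahler cone of $X_p$ for very general $p$.

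Let $\mathcal K\subset M_\R$ be its image. This is a convex subset of the positive cone, and it contains $h$. Take $x\in\mathcal K$ and $v\in\cW$. By Lemma~\ref{lem:walls}, the minimal resolution of some fibre of $X_p$ has an algebraic $(-2)$-class $\delta$ with $M$-component $v$. One of $\pm\delta$ is effective. It is not supported on the exceptional curve, whose class lies in $T$. The class $x$ is positive on every other curve and zero on that one. So $(x,v)=(x,\delta)\neq0$.

Hence $\mathcal K\subset\sigma$. The group $\Mon$ permutes the chambers and preserves $\mathcal K$, so it preserves $\sigma$. Now apply Proposition~\ref{prop:chamber}.
\end{proof}

\section{Weierstrass models over Halphen surfaces}\label{sec:halphen}

\subsection{Construction}

Fix $n\ge4$, and put $k:=n-3$ and $N:=6k+5=6n-13$. Let $B$ be the blow-up of $\PP^2$ at nine distinct points of a smooth cubic. Let $C\in|-K_B|$ be the strict transform of the cubic, and let $s$ be its equation. Put $\eta:=\cO_C(C)\in\Pic^0(C)$.

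If $\eta$ has order $m$, then $\bigoplus_iH^0(B,iC)=\C[s,t]$, where $t$ has degree $m$ and does not vanish on $C$. In this case $|mC|$ is a genus-one fibration whose only multiple fibre is $mC$. If $\eta$ has infinite order, the ring is $\C[s]$. When $\eta$ is nontrivial, $H^1(B,\cO(\pm C))=0$. See \cite[Section~2]{CD}. We take $\eta$ of order exactly $N$, so that $(\Pic^0C,\eta)$ is a point of $Y_1(N)$.

Let $V\to B$ be the $\PP^k$-bundle associated with $\cO\oplus\cO(C)^{\oplus k}$. We choose fibre coordinates $w,z_1,\dots,z_k$ so that the $z_i$ are sections of $H:=D_\infty+C$, where $D_\infty:=\{w=0\}\cong B\times\PP^{k-1}$. Pullbacks are omitted from the notation. Then $-K_V=(k+1)H$, and
$$\bigoplus_iH^0(V,iH)=\C[z_1,\dots,z_k,u,v],\qquad u:=sw,\quad v:=tw^N.$$
In particular $H$ has Iitaka dimension $\kappa(H)=k+1\ge2$. Consider the Weierstrass model $\pi\colon X\to V$ given by
$$y^2=x^3+a_4x+a_6,\qquad a_4\in H^0(-4K_V),\quad a_6\in H^0(-6K_V).$$
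Since $6(k+1)=N+1$, the coefficients have the form
$$a_4=a_4(z,u),\qquad a_6=b(z,u)+v\,\ell(z,u),$$
with $\ell$ linear. Let $\Sigma\subset X$ be the zero section, and let $D\subset X$ be the preimage of $C$.

\begin{lemma}\label{lem:weierstrass}
For general coefficients, $X$ is a Calabi--Yau $n$-fold and $D\to C$ is smooth. In that case $D\to C$ is the Albanese map of $D$, and $K_D$ is the pullback of $\eta$. The space $\Pic(X)_\Q$ is spanned by $\Sigma$ and $\pi^*\Pic V$.
\end{lemma}

\begin{proof}
The base locus of $|H|$ is the curve $\{z=u=0\}\cong C$. Away from it, $X$ is smooth by Bertini's theorem. Along it, $v\ne0$ and $z_1,\dots,z_k,u$ are part of a system of local coordinates. So $a_4$ vanishes to order at least two and $a_6$ has nonzero differential, and $X$ is smooth there too. The fibres of $D\to C$ are all isomorphic to the Weierstrass model over $\PP^k$ with coefficients $a_4(z,0)$ and $b(z,0)+w^N\ell(z,0)$. This model is smooth by the same argument.

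The canonical bundle of $X$ is trivial, and $R^1\pi_*\cO_X=K_V$. Since $V$ is rational, $H^i(X,\cO_X)=0$ for $0<i<n$. In the same way, the fibres of $D\to C$ have $H^1(\cO)=0$. This identifies the Albanese map, and adjunction gives $K_D$.

Over a general line in a general fibre of $V\to B$, the model $X$ is a simply connected elliptic surface. So the fundamental group of the elliptic fibre dies in $X$. As $\pi$ has a section and $V$ is simply connected, $\pi_1(X)=1$.

For very general coefficients and a very general line, this surface is a very general elliptic surface with a section and $\chi(\cO)=k+1\ge2$. Its Picard number is two. This is classical for K3 surfaces, and is proved in \cite{Cox} for $\chi(\cO)\ge3$. Hence $X$ has Mordell--Weil rank zero. All fibres of $\pi$ are irreducible, so the Shioda--Tate--Wazir formula \cite{Wazir} gives $\rho(X)=\rho(V)+1$. Since $\rho(X)=b_2(X)$, this holds for all smooth members.
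\end{proof}

Let $P_n$ be the variety of choices of the cubic, the nine points and the coefficients for which $X$ and $D\to C$ are smooth. It is irreducible, and it dominates $Y_1(N)$.

\subsection{Deformations}

\begin{proposition}[Local completeness]\label{prop:complete}
Every small deformation of a member $X$ of $P_n$ is isomorphic to a member of $P_n$.
\end{proposition}

\begin{proof}
The quotient of $X$ by $y\mapsto-y$ is a $\PP^1$-bundle $W\to V$. The branch divisor is the disjoint union of a section and a smooth trisection. The anti-invariant part of $H^1(X,T_X)$ is
$$H^1(W,T_W\otimes K_W)=H^1(W,\Omega_W^{n-1}).$$
It vanishes, because all the cohomology of $W$ has type $(p,p)$. So the involution extends to each small deformation $X'$, and the quotient $W'$ is a small deformation of $W$.

By Kodaira's stability theorems \cite{Kodaira}, $W'$ is a $\PP^1$-bundle over a $\PP^k$-bundle $V'$ over a blow-up $B'$ of $\PP^2$ at nine points. The branch divisor is still a section together with a disjoint trisection. Hence $X'$ is a Weierstrass model over $V'$. Since $H^1(B,\cO(\pm C))=0$, the curve $C$ deforms to a smooth anticanonical curve $C'$, and the bundle $\cO\oplus\cO(C)^{\oplus k}$ is rigid. So $V'$ is associated with $\cO\oplus\cO(C')^{\oplus k}$.

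For $B'$ close to $B$, the order of $\cO_{C'}(C')$ is either $N$ or greater than $N+1$, possibly infinite. In the second case both Weierstrass coefficients are forms in $z,u$ alone. They then vanish to order at least two along $\{z=u=0\}$, and $X'$ is singular. So the order is $N$. Smoothness of $D\to C$ is an open condition.
\end{proof}

\subsection{Recovery of the level structure}

\begin{proposition}[Birational invariance]\label{prop:birational}
Birationally equivalent members of $P_n$ determine the same point of $Y_1(N)$.
\end{proposition}

\begin{proof}
The divisor $D$ has $h^0(D)=1$ and $\kappa(D)=1$. We claim that it is the only prime divisor $\Theta\subset X$ with these two properties.

No positive multiple of $\Sigma|_\Sigma=-(k+1)H$ is effective. So $\kappa(\Sigma)=0$ and $\Theta\ne\Sigma$. Write $\Theta\sim_\Q a\Sigma+\pi^*A$, where $a\ge0$ is the degree on a fibre. Restricting to $\Sigma$ shows that $A-a(k+1)H$ is $\Q$-effective. If $a>0$, then $\kappa(\Theta)\ge\kappa(H)\ge2$. Hence $a=0$, and $\Theta$ is the pullback of a prime divisor $\Theta_1\subset V$.

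Likewise, no positive multiple of $D_\infty|_{D_\infty}=\cO(-C)\boxtimes\cO(1)$ is effective, so $\Theta_1\neq D_\infty$. Write $\Theta_1\sim a'H+A'$ with $a'\ge0$ and $A'\in\Pic B$. Restricting to $D_\infty$ shows that $A'$ is effective. As before, $a'=0$.

Thus $\Theta$ is the pullback of an irreducible curve $\Theta_2\subset B$ with $h^0=1$ and $\kappa=1$. The second condition gives $\Theta_2^2=0$. If $C\cdot\Theta_2>0$, Riemann--Roch gives $h^0(\Theta_2)\ge2$. So $C\cdot\Theta_2=0$, and $\Theta_2$ is the support of an irreducible fibre of $|NC|$. This fibre is multiple because $h^0(\Theta_2)=1$. Hence $\Theta_2=C$, which proves the claim.

A birational map between Calabi--Yau manifolds is an isomorphism in codimension one. It preserves $h^0$ and $\kappa$ of prime divisors, so it maps $D$ birationally onto the corresponding divisor. By Lemma~\ref{lem:weierstrass}, $\Pic^0(C)=\Pic^0(D)$, and $\eta$ is the unique element of this group with $H^0(D,K_D\otimes\eta^{-1})\neq0$. Both are birational invariants of $D$.
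\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The threefold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the threefold of Section~\ref{sec:threefolds}. For $X'\in\cM(X)$, choose a component $S'$ of the fixed locus in Lemma~\ref{lem:involution}. Let $T'\subset H^2(S',\Z)$ be the orthogonal complement of the image of $H^2(X',\Z)$. Parallel transport from $X$ gives an isometry $T'\to T$. By Proposition~\ref{prop:monodromy} and the gluing of $A_M$ with $A_T$, this isometry is well defined up to even isometries of $T$. We define
$$\varphi(X'):=\Phi(\text{period of }S')\in E.$$
By Lemma~\ref{lem:isometries}, this depends only on the isomorphism class of $(X',S')$, and it is holomorphic in families.

On $X_p$, both choices of $S'$ give the image of the curve $R$ in $E$. So they agree on an open subset of a Kuranishi space. By analytic continuation along chains of Kuranishi spaces, they agree everywhere. For the same reason, $\varphi$ is nonconstant on every Kuranishi space.

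\smallskip\noindent\emph{Proof of \textup{(i)}.}
The composite $P\to\cM(X)\to E$ factors through $P\to E'_\circ$. That map is a surjective submersion with connected fibres, so it is surjective on fundamental groups. The image of $\pi_1(E'_\circ)$ has finite index in $\pi_1(E)\cong\Z^2$. Hence so does the image of $\pi_1(\cM(X))$.

\smallskip\noindent\emph{Proof of \textup{(ii)}.}
The space $\cM(X',L)$ is dominated by a smooth quasi-projective variety that carries a family, namely an open subset of a Hilbert scheme. After a finite \'etale cover, we can choose the surface $S'$ and a level structure on $T'$ throughout this family. The period map to the resulting arithmetic quotient of $\cD$ is algebraic by Borel's theorem \cite{Borel}. So $\varphi$ is a dominant morphism $\cM(X',L)\to E$, and Proposition~\ref{prop:survive} applies.

\smallskip\noindent\emph{Proof of \textup{(iii)}.}
The metrics with holonomy $\operatorname{SU}(3)$ form an open and closed subset of the space of Ricci-flat metrics \cite{DWW,AKWW}. So every metric in $\cM_0$ has exactly two parallel orthogonal complex structures $\pm J$, and locally they depend continuously on the metric. By Kuranishi's theorem and connectedness, at least one of the two lies in $\cM(X)$.

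If the conjugate manifold $\overline X$ is not in $\cM(X)$, then exactly one of them does. In this case $\varphi$ gives a continuous map $\cM_0\to E$.

Suppose instead that $\overline X\in\cM(X)$. Replacing $X'$ by $\overline{X'}$ preserves the canonical involution and the lattice $T'$, and it conjugates the period. Complex conjugation followed by $x\mapsto\epsilon x\epsilon^{-1}$ acts on $\cD$ by $\tau_i\mapsto\epsilon\bar\tau_i$. It therefore induces an antiholomorphic map $c_0$ of $E$. The isometries $T'\to T$ used for $X'$ and for $\overline{X'}$ differ by an isometry whose parity is locally constant, and hence constant. By Lemma~\ref{lem:isometries},
$$\varphi(\overline{X'})=c\bigl(\varphi(X')\bigr)$$
for a fixed antiholomorphic map $c\in\{c_0,w_2c_0\}$. It is an involution because $\varphi$ has open image. We obtain a continuous map $\cM_0\to E/c$. Since $c$ reverses orientation, $H_1(E/c,\Q)=H_1(E,\Q)^c$ has dimension one, and $H_1(E,\Q)$ surjects onto it.

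Finally, every loop in $P$ lifts to $\cM_0$. Indeed, K\"ahler cones are open and convex, so we can choose a continuous loop of K\"ahler classes along it. Their Ricci-flat representatives \cite{Yau} vary continuously. By the proof of (i), the map from $H_1(\cM_0,\Q)$ to $H_1(E,\Q)$, or to $H_1(E/c,\Q)$, is therefore surjective. In both cases $\pi_1(\cM_0)$ has a nonzero homomorphism to $\Z$.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $X$ be a member of $P_n$, and let $L$ be an ample class. By Lemma~\ref{lem:weierstrass}, $\Pic(X)_\Q$ is spanned by classes that are defined on all of $P_n$. So $L$ is defined on $P_n$, and it is ample over a nonempty Zariski open subset $P_n^L$.

By Proposition~\ref{prop:complete}, the classifying map $P_n^L\to\cM(X,L)$ is dominant. By Proposition~\ref{prop:birational}, the dominant map $P_n^L\to Y_1(N)$ is constant on its fibres. It therefore descends to a dominant rational map
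$$\cM(X,L)\dashrightarrow X_1(N).$$
This map is a birational invariant on a dense open subset of the image of $P_n^L$. The curve $X_1(N)$ has positive genus for $N=11$ and for all $N\ge13$. Proposition~\ref{prop:survive} gives the remaining assertions.
\end{proof}

\end{document}
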